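# Folded paths, Young subgroups and Lusztig's new basis

Claude

*Autonomous unpublished manuscript*

## Introduction and statement of results

**0.1.** Throughout, $W$ is an irreducible Weyl group and $c$ is a family of irreducible representations of $W$ over $\mathbf Q$ ([L84, 4.2]). We write $\mathcal R_c$ for the category of finite direct sums of members of $c$, and $\mathcal K_c$ for its Grothendieck group. Among the objects of $\mathcal R_c$ are the special representation and the constructible representations of [L82], which are those carried by left cells [L86]. Lusztig [L19] proved that they all belong to one $\mathbf Z$-basis of $\mathcal K_c$, indexed by pairs of subgroups of a finite group. This paper gives a short proof of his theorem.

**0.2.** For a finite group $\Gamma$, let $M(\Gamma)$ be the set of conjugacy classes of pairs $(x,\rho)$, with $x\in\Gamma$ and $\rho$ an irreducible complex representation of the centralizer $Z(x)$. Given subgroups $H\trianglelefteq H'$ of $\Gamma$, the group $Z(x)$ acts by left translation on
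$$P_{H,H'}(x)=\{gH'\in\Gamma/H';\ g^{-1}xg\in H\}.$$
Define $S_{H,H'}:M(\Gamma)\to\mathbf N$ by letting $S_{H,H'}(x,\rho)$ be the multiplicity of $\rho$ in this permutation representation. Since $P_{H,H'}(x)$ is the image of the map of fixed point sets $(\Gamma/H)^x\to(\Gamma/H')^x$, this agrees with [L19, 0.2]. Conjugate pairs give the same function.

**0.3.** In [L84, §4] the family $c$ is identified with a subset of $M(\mathcal G_c)$, for a certain finite group $\mathcal G_c$. An object $E\in\mathcal R_c$ is determined up to isomorphism by its multiplicity function $\underline E:M(\mathcal G_c)\to\mathbf N$. Every $\mathbf N$-valued function supported on $c$ arises in this way.

To each constructible $E$, [L87] attaches a subgroup $H_E\subset\mathcal G_c$, defined up to conjugacy, with $\underline E=S_{H_E,H_E}$. Let $\mathfrak F_c$ be the set of all conjugates of the groups $H_E$. The family is called *anomalous* when $\{1\}\notin\mathfrak F_c$. Let $\tilde\Theta_c$ be the set of pairs $H\trianglelefteq H'$ with both members in $\mathfrak F_c\cup\{\{1\}\}$.

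**Theorem 0.4** (Lusztig [L19, 0.4]). *One can choose $\Theta_c\subset\tilde\Theta_c$, stable under conjugation by $\mathcal G_c$, with the following properties.*

*(i) $\Theta_c$ contains $(H,H)$ for every $H\in\mathfrak F_c$.*

*(ii) $\Theta_c$ contains $(\{1\},\mathcal G_c)$.*

*(iii) If $(H,H')\in\Theta_c$, then $S_{H,H'}=\underline E_{H,H'}$ for an object $E_{H,H'}\in\mathcal R_c$, unique up to isomorphism.*

*(iv) The assignment $(H,H')\mapsto E_{H,H'}$ maps the set of $\mathcal G_c$-orbits on $\Theta_c$ bijectively onto a $\mathbf Z$-basis $\mathbf B_c$ of $\mathcal K_c$.*

**0.5.** Our set $\Theta_c$ is the same as Lusztig's. We obtain (iv) by proving directly a stronger property, which was announced in [L19, 0.5] and established in [L20].

(a) *There are a partial order on $c$ and a bijection $E\mapsto\hat E$ from $c$ to $\mathbf B_c$ such that $\hat E$ is the direct sum of $E$ and of members of $c$ smaller than $E$.*

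In the classical types we regard an element of $c$ as a path from $1/2$ to $-1/2$. Its absolute value encodes a noncrossing matching, which gives $\hat E$. Property (a) is then the triangle inequality (§1). The subgroups $H,H'$ come from the two obvious ways to complete the matching (§2).

In the exceptional types $\mathcal G_c$ is a symmetric group. One application of Young's rule handles every pair except the pair of two equal dihedral groups (§3).

**0.6.** For the classical types, the proof in [L19] works with sets of intervals defined by recursion. A series of inductions gives an injection into $c$, the connectedness of a graph, and a spanning statement. A second series produces the subgroups. For the exceptional types it computes all multiplicities, in matrices of size up to $17$. The papers [L20], [L23b], [L24] develop the combinatorics of intervals further and treat a basis of all functions on $M(\mathcal G_c)$, which we do not consider. The proof below needs neither these inductions nor the matrices.

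Several ingredients have earlier sources.

- The language of even subsets and pairs is Lusztig's; see [L81], [L23a].
- The function $h_B$ of 1.2 appears in [L19, 1.4]. Its description by Dyck paths is in [L26], the work closest to §1. There the bijection between diagrams and vectors is quoted from earlier papers.
- Folding a path is a familiar device in lattice path enumeration.
- Comparing heights is the usual source of triangularity for cup diagrams; see [BS, §2], and [LM] for the relation between constructible representations and canonical bases.

What is added here is the comparison of *absolute* heights, which treats all of $c$ at once, together with the arguments of 2.4 and §3.

Besides Young's rule, we quote only the descriptions of $\mathcal G_c$, $c$ and the constructible representations. These predate [L19], are also its starting point, and are stated in 2.2 and 3.1. If $|c|=1$, as always happens in type $A$, then $\mathcal G_c=\{1\}$ and there is nothing to prove. We assume from now on that $|c|>1$.

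**0.7.** *Notation.* The symbol $[a,b]$ denotes an interval of integers, and $\equiv$ denotes congruence modulo $2$. The characteristic function of a set $U$ is $\chi_U$. The symmetric group on $[1,n]$ is $\mathfrak S_n$.

## 1. The sets $\mathcal D$ and $V_0$

**1.1.** Fix an odd integer $N=2d+1\ge3$. Let $V$ be the $\mathbf F_2$-vector space of subsets of $[1,N]$ of even size, with symmetric difference as addition. Let $V_0\subset V$ consist of the subsets having as many even elements as odd elements.

A *diagram* is a set $B$ of disjoint two-element subsets of $[1,N]$, called *arcs*, such that $[a,b]$ is a union of arcs of $B$ whenever $\{a,b\}\in B$. (Arcs are always written with $a<b$.) A point belonging to no arc is *free*. The condition on $B$ says that no two arcs cross and that no free point lies between the ends of an arc. Let $\mathcal D$ be the set of diagrams.

Let $f_1<\dots<f_{2r+1}$ be the free points of $B\in\mathcal D$. The interval spanned by an arc is a union of arcs, and so is the set of non-free points to the left of $f_k$. Hence:

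(a) *The two ends of an arc have opposite parity, and $f_k\equiv k$ for all $k$.*

Let $\langle B\rangle$ be the subspace of $V$ with basis $B$. Its elements are the unions of arcs of $B$, so $\langle B\rangle\subset V_0$ by (a).

**1.2.** A *profile* is a function $h:[0,N]\to\mathbf N$ with $h(0)=h(N)=0$ such that, for each $j\in[1,N]$, either $h(j)-h(j-1)=\pm1$ or $h(j)=h(j-1)=0$. In the second case we call $j$ a *level step*. For $B\in\mathcal D$ put
$$h_B(j)=|\{\{a,b\}\in B;\ a\le j<b\}|.$$

(a) *The map $B\mapsto h_B$ is a bijection from $\mathcal D$ to the set of profiles.*

Indeed, $h_B$ rises at left ends, falls at right ends, and has level steps at free points. Conversely, read the rises of a profile as opening brackets and its falls as closing brackets. The level steps occur at height $0$, so they cut this word into balanced words. Matching the brackets gives the unique diagram with that profile.

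**1.3.** For $X\subset[1,N]$, put $s_X(i)=(-1)^i$ if $i\notin X$ and $s_X(i)=-(-1)^i$ if $i\in X$. Define a path by
$$p_X(j)=\tfrac12+s_X(1)+\dots+s_X(j),\qquad j\in[0,N].$$
Its endpoint is $p_X(N)=-\frac12-2\sum_{i\in X}(-1)^i$. Thus $X\mapsto p_X$ identifies $V_0$ with the set of all paths from $\frac12$ to $-\frac12$ having $N$ steps $\pm1$.

If $p$ is such a path, then $|p|-\frac12$ is a profile, and its level steps are exactly the steps at which $p$ changes sign. Conversely, each profile $h$ comes from exactly one path starting at $\frac12$. This path is $\pm(h+\frac12)$, where the sign is initially $+$ and changes at each level step. It ends at $-\frac12$: since $h$ has as many rises as falls and $N$ is odd, the number of level steps is odd. With 1.2(a) this gives:

(a) *There is a bijection $V_0\to\mathcal D$, $X\mapsto B_X$, defined by $|p_X|=h_{B_X}+\frac12$.*

**1.4.** Let $X\in V_0$ and $B\in\mathcal D$. We have $X\in\langle B\rangle$ exactly when $X$ contains both ends or neither end of each arc, and contains no free point. By 1.1(a), this is equivalent to
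$$s_X(a)+s_X(b)=0\ \text{ for all }\{a,b\}\in B,\qquad s_X(f_k)=(-1)^k\ \text{ for all }k.\tag{a}$$
We deduce two statements.

(b) *$X\in\langle B_X\rangle$.*

Let $\{a,b\}\in B_X$. No point of $[a,b]$ is free, so $p_X$ has constant sign on $[a-1,b]$. Since $|p_X|$ rises at $a$ and falls at $b$, the steps $s_X(a),s_X(b)$ are opposite. The $k$-th free point of $B_X$ is the $k$-th change of sign of $p_X$, so the step there is $(-1)^k$. Thus (a) holds for $B=B_X$.

(c) *If $X\in\langle B\rangle$, then $|p_X|\le h_B+\frac12$.*

Apply (a) to the sum defining $p_X(j)$. Arcs contained in $[1,j]$ contribute $0$. The initial term and the free points together contribute $\frac12-1+1-\cdots=\pm\frac12$. There remain $h_B(j)$ terms, each equal to $\pm1$. The triangle inequality gives (c).

For $X',X\in V_0$, write $X'\le X$ if $|p_{X'}(j)|\le|p_X(j)|$ for all $j$. By 1.3(a), this is a partial order.

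**Theorem 1.5.** *Each $X\in V_0$ is the greatest element of $\langle B_X\rangle$. The functions $\chi_{\langle B\rangle}$, for $B\in\mathcal D$, are distinct and form a $\mathbf Z$-basis of the group of functions $V_0\to\mathbf Z$.*

The first assertion is 1.4(b),(c). It shows that the matrix $(\chi_{\langle B_X\rangle}(X'))$, indexed by $V_0\times V_0$, is triangular with $1$ on the diagonal. The second assertion follows by 1.3(a).

**1.6.** For example, take $N=7$ and $X=\{1,3,4,6\}$. Then
$$2p_X=(1,3,5,7,5,3,1,-1),\qquad h_{B_X}=(0,1,2,3,2,1,0,0).$$
So $B_X$ has the arcs $\{1,6\},\{2,5\},\{3,4\}$ and the free point $7$.

## 2. Classical Weyl groups

**2.1.** The vectors $e_i=\{i,i+1\}$, $i\in[1,2d]$, form a basis of $V$. The symplectic form $(X,X')=|X\cap X'|\bmod2$ on $V$ is nondegenerate, because $N$ is odd. For $\delta\in\{0,1\}$, let $V^\delta$ be the span of the $e_i$ with $i\equiv\delta$. Then $V=V^0\oplus V^1$. Both summands are isotropic of dimension $d$, so the form puts them in duality. For a subspace $L\subset V^\delta$, let $L^!$ be its annihilator in $V^{1-\delta}$.

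A diagram is called *full* if it has $d$ arcs, that is, only one free point.

**2.2.** Let $W$ be of type $B$, $C$ or $D$. We use the following description, from [L84, 4.5, 4.6], [L82], [L86]. For suitable $N$ and $\delta$:

(a) *$\mathcal G_c=V^\delta$. Identify $M(\mathcal G_c)$ with $V^\delta\oplus V^{1-\delta}=V$ by viewing $y\in V^{1-\delta}$ as the character $x\mapsto(-1)^{(x,y)}$. Then $c=V_0$, and the multiplicity functions of the constructible representations are the $\chi_{\langle B\rangle}$ with $B$ full.*

In terms of symbols, $[1,N]$ numbers the unrepeated entries, and $X$ records those which have changed rows relative to the special symbol. In type $D$ the largest unrepeated entry is kept in its row and is not numbered.

The same facts are recalled in [L19, 2.8] in other notation, and the translation is as follows. Since $e_a+e_{a+1}+\dots+e_b=\{a,b+1\}$, the function $u$ whose zero set defines $V_0$ there is $u(X)=\frac12\sum_{i\in X}(-1)^i$. The map $T_i$ there is induced by the increasing bijection $[1,N-2]\to[1,N]\setminus\{i,i+1\}$. So the recursion defining $\mathcal F(V)$ and $\mathcal F_*(V)$ there inserts an arc $\{i,i+1\}$. Every nonempty diagram arises by such an insertion, since a shortest arc has adjacent ends. Thus $\mathcal F(V)$ consists of all the $\langle B\rangle$, and $\mathcal F_*(V)$ of those with $B$ full.

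**2.3.** Let $H\subset H'\subset V^\delta$. As $\mathcal G_c$ is abelian, $P_{H,H'}(x)$ equals $\mathcal G_c/H'$ for $x\in H$ and is empty otherwise. Hence
$$S_{H,H'}=\chi_{H\oplus H'^{\,!}}.\tag{a}$$
In particular, $S_{H,H'}$ determines $H$ and $H'$.

Let $B\in\mathcal D$. For an arc $\{a,b\}\in B$, the vector
$$[a,b]=e_a+e_{a+2}+\dots+e_{b-1}$$
lies in $V^\kappa$, where $\kappa\equiv a$. It is also the sum of $\{a,b\}$ and some shorter arcs of $B$. These vectors therefore form a basis of $\langle B\rangle$. Let $L^\kappa(B)\subset V^\kappa$ be the span of those with $a\equiv\kappa$. Then
$$\langle B\rangle=L^0(B)\oplus L^1(B).\tag{b}$$
The space $\langle B\rangle$ is isotropic, since the arcs are disjoint. Comparing dimensions, we get
$$L^{1-\delta}(B)=L^\delta(B)^!\quad\text{if }B\text{ is full}.\tag{c}$$
By (a), (b), (c) and 2.2(a), it follows that
$$\mathfrak F_c=\{L^\delta(B);\ B\text{ full}\}.\tag{d}$$

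**2.4.** Let $B\in\mathcal D$ have free points $f_1<\dots<f_{2r+1}$. Joining consecutive free points gives two full diagrams:
$$B^1=B\cup\{\{f_1,f_2\},\dots,\{f_{2r-1},f_{2r}\}\},\qquad B^0=B\cup\{\{f_2,f_3\},\dots,\{f_{2r},f_{2r+1}\}\}.$$
By 1.1(a), the left ends of the new arcs of $B^\kappa$ are $\equiv\kappa$. Hence $L^{1-\kappa}(B^\kappa)=L^{1-\kappa}(B)$. Put
$$H_B=L^\delta(B^{1-\delta})=L^\delta(B),\qquad H'_B=L^\delta(B^\delta).$$
Then $H_B\subset H'_B$, and both groups lie in $\mathfrak F_c$ by 2.3(d). By 2.3(c),
$$(H'_B)^!=L^{1-\delta}(B^\delta)=L^{1-\delta}(B).$$
Now 2.3(a),(b) give
$$S_{H_B,H'_B}=\chi_{\langle B\rangle}.\tag{a}$$

Set $\Theta_c=\{(H_B,H'_B);\ B\in\mathcal D\}$. The group $\mathcal G_c$ acts trivially on this set. The full diagrams give all pairs $(H,H)$ with $H\in\mathfrak F_c$, and the empty diagram gives $(0,V^\delta)$. This proves 0.4(i),(ii). Statements 0.4(iii),(iv) and 0.5(a) follow from (a) and Theorem 1.5.

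## 3. Exceptional Weyl groups

**3.1.** Let $W$ be of exceptional type. By a *Young subgroup* of $\mathfrak S_n$ we mean the group of all permutations preserving each block of some set partition of $[1,n]$. We use the following data, from [L84, 4.8–4.13] and [L87].

(a) *$\mathcal G_c=\mathfrak S_n$. If $c$ is not anomalous, then $(n,|c|)$ is $(2,3)$ or $(3,5)$. If $c$ is anomalous, then $(n,|c|)$ is $(2,2)$, $(3,4)$, $(4,11)$ or $(5,17)$.*

(b) *$\mathfrak F_c\cup\{\{1\}\}$ consists of the Young subgroups and, if $n\ge4$, the dihedral subgroups of order $8$.*

When $|c|=2$ we label the nonspecial member of $c$ by $((12),1)$, as the assertion $\mathcal G_c\in\mathfrak F_c$ of [L19, 0.3] requires. With the label $(1,\mathrm{sgn})$, which appears in [L19, 3.3], the same two basis elements come from the pairs $(\{1\},\mathfrak S_2)$ and $(\{1\},\{1\})$.

We first observe that 0.4(iii) needs no calculation.

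(c) *If $H\trianglelefteq H'$ and $H'\in\mathfrak F_c$, then $S_{H,H'}$ is supported on $c$.*

Indeed, $P_{H,H'}(x)\subset P_{H',H'}(x)$ for all $x$, so $0\le S_{H,H'}\le S_{H',H'}$. The last function is the multiplicity function of a constructible representation.

**3.2.** Let $x\in\mathfrak S_n$; we count fixed points among its cycles. Let $Y_x$ be the Young subgroup having the same orbits on $[1,n]$ as $x$. Let $\tilde Y_x$ be the group of permutations which permute these orbits. Then $Y_x\trianglelefteq\tilde Y_x$, and the quotient is $\prod_k\mathfrak S_{m_k}$, where $m_k$ is the number of $k$-cycles of $x$. The centralizer $Z(x)$ lies in $\tilde Y_x$ and maps onto this quotient. Since $n\le5$, at most one $m_k$ exceeds $1$. The quotient is therefore $\mathfrak S_{m(x)}$, where $m(x)=\max_k m_k$.

For a partition $\mu$ of $m(x)$, let $Y_{x,\mu}\subset\tilde Y_x$ be the inverse image of a Young subgroup $\mathfrak S_\mu\subset\mathfrak S_{m(x)}$ of type $\mu$. Let $\rho_\mu$ be the irreducible representation of $\mathfrak S_{m(x)}$ indexed by $\mu$, which we also view as an irreducible representation of $Z(x)$. By Young's rule [J, 4.13, 14.1], $\mathbf C[\mathfrak S_{m(x)}/\mathfrak S_\mu]$ contains $\rho_\mu$ once, and its other constituents $\rho_\nu$ have $\nu>\mu$ in the lexicographic order. We claim:

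(a) *The function $S_{Y_x,Y_{x,\mu}}$ equals $1$ at $(x,\rho_\mu)$. Any other point of its support is either $(x,\rho_\nu)$ with $\nu>\mu$, or $(y,\rho)$ where $y$ has more cycles than $x$.*

The orbits of an element of $Y_x$ refine those of $x$. So such an element either has more cycles than $x$, or has the same orbits as $x$ and is conjugate to $x$. This settles the points $(y,\rho)$ with $y$ not conjugate to $x$. It also shows that $g^{-1}xg\in Y_x$ if and only if $g\in\tilde Y_x$. Hence
$$P_{Y_x,Y_{x,\mu}}(x)=\tilde Y_x/Y_{x,\mu}=\mathfrak S_{m(x)}/\mathfrak S_\mu,$$
and Young's rule gives (a).

(b) *The group $Y_{x,\mu}$ is a Young subgroup or is dihedral of order $8$. It is trivial only for $x=1$, $\mu=(1^n)$.*

If $x$ is not a double transposition, the only cycle length that can be repeated is $1$, and $Y_{x,\mu}=Y_x\times\mathfrak S_\mu$ is a Young subgroup. If $x$ is a double transposition, $Y_{x,\mu}$ is either $Y_x$ or the dihedral group $\tilde Y_x$. This gives (b).

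**3.3.** Suppose that $n\ge4$. Let $t=(12)(34)$ and $\Delta=Z(t)$. The group $\Delta$ is dihedral of order $8$, and every subgroup of order $8$ is conjugate to it by Sylow's theorem. Write $\mathrm{sgn}$ for the restriction of the sign character to $\Delta$.

(a) *We have $S_{\Delta,\Delta}(t,\mathrm{sgn})=1$. If $H\trianglelefteq H'$ and $H$ is a Young subgroup, then $S_{H,H'}(t,\mathrm{sgn})=0$.*

The multiplicity of $\mathrm{sgn}$ in a permutation representation of $\Delta$ is the number of orbits whose stabilizers contain only even permutations.

If $H$ is a Young subgroup and $g^{-1}tg\in H$, then also $g^{-1}(12)g\in H$. Thus the odd element $(12)\in\Delta$ fixes every point of $P_{H,H'}(t)$, and the multiplicity is $0$.

Next, identify $\mathfrak S_n/\Delta$ with the conjugacy class of $t$. Then $P_{\Delta,\Delta}(t)$ consists of the double transpositions commuting with $t$, namely $t$, $(13)(24)$ and $(14)(23)$. The first has stabilizer $\Delta$. The other two form one orbit, with stabilizer $\{1,t,(13)(24),(14)(23)\}$. So the multiplicity is $1$, which proves (a).

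**3.4.** List the pairs $(Y_x,Y_{x,\mu})$, where $x$ runs over representatives of the conjugacy classes and $\mu$ over the partitions of $m(x)$. Arrange them by decreasing number of cycles of $x$ and, for each $x$, by decreasing $\mu$. Call $(x,\rho_\mu)$ the *leading point* of the pair. The length of the list is counted as follows.

| $n$ | cycle types of $x$ | number of pairs |
|---|---|---|
| $2$ | $1^2,\ 2$ | $2+1=3$ |
| $3$ | $1^3,\ 21,\ 3$ | $3+1+1=5$ |
| $4$ | $1^4,\ 21^2,\ 2^2,\ 31,\ 4$ | $5+2+2+1+1=11$ |
| $5$ | $1^5,\ 21^3,\ 2^21,\ 31^2,\ 32,\ 41,\ 5$ | $7+3+2+2+1+1+1=17$ |

If $c$ is anomalous, delete the pair $(\{1\},\{1\})$. If $n\ge4$, add $(\Delta,\Delta)$ at the end, with leading point $(t,\mathrm{sgn})$. By 3.1(a), the list now has exactly $|c|$ entries. Let $\Theta_c$ be the set of all their conjugates.

By 3.1(b) and 3.2(b), we have $\Theta_c\subset\tilde\Theta_c$, and the second member of each pair lies in $\mathfrak F_c$. So 3.1(c) gives 0.4(iii). The entries with $\mu=(1^{m(x)})$, together with $(\Delta,\Delta)$ when $n\ge4$, give 0.4(i). The entry with $x=1$, $\mu=(n)$ gives 0.4(ii).

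By 3.2(a) and 3.3(a), the function $S_{H,H'}$ of each entry equals $1$ at its own leading point and $0$ at the leading points of all later entries. The $|c|$ leading points are therefore distinct. They lie in $c$ by 3.1(c), so they exhaust $c$. Hence the multiplicities of the members of $c$ in the listed objects $E_{H,H'}$ form a square triangular matrix with $1$ on the diagonal. In particular, no two entries of the list are conjugate. This proves 0.4(iv) and 0.5(a), and completes the proof of Theorem 0.4.
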